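\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FinBW}{\mathrm{FinBW}}
\newcommand{\SP}{\mathsf{SP}}
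\newcommand{\Fs}{\mathbf{\Sigma}^0_2}

\begin{document}

\title{Indistinguishable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hausdorff space belongs to $\FinBW(\I)$ if each of its sequences has a convergent subsequence whose set of indices lies outside the ideal $\I$. Under MA($\sigma$-centered), A.~Kwela proved that for $\mathbf{\Pi}^0_4$ ideals the inclusions between these classes are described exactly by the Kat\v{e}tov preorder. We show that this is independent of ZFC, already for summable ideals.

In our model the classes collapse to a single one, which has a purely topological description. For every ideal $\I$ lying between a tall summable ideal and a $\Fs$ ideal, a regular space is in $\FinBW(\I)$ iff all its countable subspaces are bisequential and have compact closures. An analogous description holds for all Hausdorff spaces. We determine precisely which $\Fs$ ideals take part in the collapse. In particular, it is consistent that every $\I_{1/n}$-space is Hindman, and that simple density ideals give two classes instead of continuum many.
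\end{abstract}

\maketitle

\section{Introduction}

By an ideal we mean a family of subsets of $\omega$ which contains all finite sets, omits $\omega$, and is closed under subsets and finite unions. Borel complexity of ideals refers to the Cantor topology on $\mathcal{P}(\omega)$. All topological spaces are Hausdorff.

Every ideal gives a strengthening of sequential compactness, in which the convergent subsequence is required to be large.

\begin{definition}[{\cite[Definition 1.1]{Kwela}}]
A space $X$ is in $\FinBW(\I)$ if each sequence $(x_n)_{n\in\omega}$ in $X$ has a convergent subsequence $(x_n)_{n\in A}$ with $A\notin\I$.
\end{definition}

The two classical cases come from the ideal $\cW$ of sets whose arithmetic progressions have bounded length, and from $\I_{1/n}=\{A:\ \sum_{n\in A}\frac{1}{n+1}<\infty\}$. The corresponding spaces are called van der Waerden spaces and $\I_{1/n}$-spaces. A close relative is the class of Hindman spaces (see Subsection \ref{secTop}).

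Earlier results on these classes are of two kinds. Those of the first kind give sufficient conditions in ZFC. If closures of countable subsets of $X$ are compact and first countable, then $X$ is van der Waerden and Hindman (M.~Kojman \cite{KojmanvdW,KojmanHindman}), and it is in $\FinBW(\I)$ for all $\Fs$ ideals $\I$ (J.~Fla\v{s}kov\'a \cite{Flaskova}). Such conditions do not depend on the ideal.

Results of the second kind separate the classes, using additional axioms. M.~Kojman and S.~Shelah \cite{KojmanShelah} found under CH a van der Waerden space which is not Hindman. A.~L.~Jones \cite{Jones} weakened the assumption to MA($\sigma$-centered), and J.~Fla\v{s}kov\'a \cite{Flaskova} replaced $\cW$ by an arbitrary $\Fs$ ideal. Then A.~Kwela \cite[Theorem 10.4]{Kwela} proved under MA($\sigma$-centered) that
\begin{equation}\label{eqK}
\FinBW(\I)\subseteq\FinBW(\J)\quad\Longleftrightarrow\quad\J\leq_K\I
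\end{equation}
for all $\mathbf{\Pi}^0_4$ ideals, where $\leq_K$ is the Kat\v{e}tov preorder. Further theorems of this type, under CH, appear in \cite{FKK,NewHindman,KwelaLesner}. It is pointed out in \cite[Section 1]{Kwela} that nothing was known about whether the axioms used in such constructions are needed.

We show that they are needed, whatever kind of Hausdorff space one tries to build. Consistently, a sufficient condition of the first kind is also necessary. We call this condition bisequential compactness. For regular spaces it says that countable subspaces are bisequential and have compact closures. In our model,
$$X\in\FinBW(\I)\quad\Longleftrightarrow\quad X\text{ is bisequentially compact}$$
whenever $\I$ is Kat\v{e}tov above a tall summable ideal and extends to a $\Fs$ ideal (Theorem \ref{main}). So \eqref{eqK} fails there for a Kat\v{e}tov antichain of $\cc$ summable ideals. The lower bound on $\I$ is optimal: for each of the remaining $\Fs$ ideals the displayed equivalence is refutable in ZFC (Proposition \ref{tower}). One of those is $\cW$, and we do not decide whether \eqref{eqK} for $\I=\cW$ is a theorem of ZFC.

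The general plan of the proof comes from J.~Brendle and M.~Hru\v{s}\'ak \cite{BH}, and from the solution of Malykhin's problem by M.~Hru\v{s}\'ak and U.~A.~Ramos-Garc\'{\i}a \cite{HR} (see \cite{Scales} for a recent use). One guesses a potential counterexample by $\diamondsuit$, seals it by a Laver-type forcing, and keeps the seal intact by preserving $\omega$-hitting families. Preservation arguments of this sort go back to J.~Baumgartner and P.~Dordal \cite{BD} and to A.~Dow \cite{Dow}. D.~Raghavan \cite{Raghavan} used a related plan to rule out a special kind of MAD families. We have to seal an arbitrary ultrafilter, and the Laver forcing of an ultrafilter does not preserve $\omega$-hitting families. Our remedy is to let the generic sequence disobey the ultrafilter at a set of moments of small total weight, in the spirit of amoeba forcing. The usual ordinal ranks are then replaced by real-valued costs.

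Section 2 fixes the terminology. Section 3 treats bisequentially compact spaces in ZFC. The forcing is analyzed in Section 4, which is the core of the proof, and it is iterated in Section 5. The main results are derived in Section 6, and Section 7 lists what remains open. In Section 8 we turn to analytic P-ideals, Hindman spaces and statistical convergence.

\section{Preliminaries}

\subsection{Basic notions}

We identify $n$ with $\{0,\ldots,n-1\}$ and write $A\subseteq^\star B$ if $A\setminus B$ is finite. A pseudointersection of a family $\cC$ is an infinite set $A$ such that $A\subseteq^\star C$ for all $C\in\cC$. An ideal $\I$ is:
\begin{itemize}
\item tall if every infinite set has an infinite subset in $\I$;
\item a P-ideal if every countable subfamily of $\I$ has a $\subseteq^\star$-upper bound in $\I$;
\item a P$^+$-ideal if every decreasing sequence of sets outside $\I$ has a pseudointersection outside $\I$.
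\end{itemize}
By \cite{Mazur}, every $\Fs$ ideal has the form $\{A:\ \mu(A)<\infty\}$ for a lower semicontinuous submeasure $\mu$. In particular, $\Fs$ ideals are P$^+$-ideals. By \cite{Solecki}, every analytic P-ideal has the form $\{A:\ \lim_n\mu(A\setminus n)=0\}$ for such a $\mu$.

We write $\J\leq_K\I$, and say that $\I$ is above $\J$, if some $g:\omega\to\omega$ satisfies $g^{-1}[A]\in\I$ for all $A\in\J$.

\begin{lemma}[{\cite[Corollary 10.2]{Kwela}}]\label{monotone}
If $\J\leq_K\I$ then $\FinBW(\I)\subseteq\FinBW(\J)$.
\end{lemma}

\begin{proof}
Let $g$ witness $\J\leq_K\I$. If $A\notin\I$ and $(x_{g(m)})_{m\in A}$ converges, then $g[A]\notin\J$ and $(x_n)_{n\in g[A]}$ converges.
\end{proof}

\subsection{Summable ideals}

A \emph{weight} is a function $w:\omega\to(0,\infty)$ with $\lim_nw(n)=0$ and $\sum_nw(n)=\infty$. We put $w(A)=\sum_{n\in A}w(n)$ and
$$\I_w=\{A\subseteq\omega:\ w(A)<\infty\}.$$
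The ideals $\I_w$ are exactly the tall summable ideals. They are $\Fs$ P-ideals.

\begin{example}\label{exAbove}
Every tall analytic P-ideal $\I$ contains a tall summable ideal. Indeed, represent $\I$ by a submeasure $\mu$ as above. Tallness gives $\mu(\{n\})\to0$, and $w(n)=\mu(\{n\})+2^{-n}$ satisfies $\I_w\subseteq\I$.
\end{example}

\begin{example}\label{exW}
The ideal $\cW$ is above no $\I_w$. Suppose that $g$ witnesses $\I_w\leq_K\cW$. For each $k\geq1$ the set $\{m:\ w(g(m))>2^{-k}/k\}$ is in $\cW$, so its complement contains an arithmetic progression $a_k$ of length $k$. Then $g[\bigcup_ka_k]$ is in $\I_w$, but its preimage is not in $\cW$.
\end{example}

\subsection{Topological notions}\label{secTop}

A space $X$ is:
\begin{itemize}
\item bisequential \cite{Michael} if every ultrafilter on $X$ converging to a point $x$ contains sets $Y_0\supseteq Y_1\supseteq\ldots$ such that each neighborhood of $x$ contains some $Y_k$;
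\item Hindman \cite{KojmanHindman} if for every sequence $(x_n)$ in $X$ there are $x\in X$ and an infinite $D\subseteq\omega$ such that each neighborhood of $x$ contains $\{x_n:\ n\in FS(D\setminus m)\}$ for some $m$, where $FS(M)$ is the set of sums of nonempty finite subsets of $M$;
\item $r$-Ramsey \cite{KS} if for every $g:[\omega]^r\to X$ there are $x\in X$ and an infinite $H\subseteq\omega$ such that each neighborhood of $x$ contains the image of $[H\setminus m]^r$ for some $m$.
\end{itemize}

\section{Bisequentially compact spaces}

All results of this section are proved in ZFC.

\subsection{Basic properties}

\begin{definition}\label{defBSC}
A space $X$ is \emph{bisequentially compact} if for every sequence $(x_n)$ in $X$ and every free ultrafilter $\cU$ on $\omega$ there are $x\in X$ and sets $U_0\supseteq U_1\supseteq\ldots$ in $\cU$ such that each neighborhood of $x$ contains $\{x_n:\ n\in U_k\}$ for some $k$.
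\end{definition}

\begin{proposition}\label{regular}
The following are equivalent for any regular space $X$:
\begin{itemize}
\item[(a)] $X$ is bisequentially compact;
\item[(b)] every countable $D\subseteq X$ is bisequential and has compact closure.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\implies$(b): We may assume that $D$ is infinite. Apply the definition to an injective enumeration of $D$. Since limits are unique, $D$ is bisequential. Moreover, every ultrafilter on $D$ converges in $\overline{D}$. Given an open cover of $\overline{D}$, consider the open sets whose closures lie in members of this cover. They cover $\overline{D}$, by regularity. Finitely many of them cover $D$, for otherwise some ultrafilter on $D$ would avoid all of them and have no limit. This yields a finite subcover of the original cover.

(b)$\implies$(a): By compactness, $(x_n)$ has a limit $x$ along $\cU$. Use bisequentiality of $\{x_n:\ n\in\omega\}\cup\{x\}$ for the image of $\cU$, and put $U_k=\{n:\ x_n\in Y_k\}$.
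\end{proof}

The next proposition extends the sufficient conditions of \cite{Flaskova,KojmanvdW,KojmanHindman}.

\begin{proposition}\label{sufficient}
Let $X$ be bisequentially compact.
\begin{itemize}
\item[(a)] $X\in\FinBW(\I)$ for every $\I$ which extends to a P$^+$-ideal.
\item[(b)] $X$ is Hindman.
\item[(c)] $X$ is $r$-Ramsey for every $r\geq1$.
\end{itemize}
Moreover, countable products of bisequentially compact spaces are bisequentially compact.
\end{proposition}

\begin{proof}
In each item we apply Definition \ref{defBSC} to a suitable ultrafilter and get sets $U_k$.

(a): Take $\cU$ disjoint from a P$^+$-ideal $\J\supseteq\I$. The sets $U_k$ have a pseudointersection $A\notin\J$, and $(x_n)_{n\in A}$ converges.

(b): Take a free ultrafilter $\cU$ which is idempotent under addition, and follow the Galvin--Glazer argument (see \cite{HS}). Put $V_0=U_0$. Choose $d_k\in V_k$, larger than all earlier $d_i$, with $V_k-d_k\in\cU$, and put $V_{k+1}=V_k\cap(V_k-d_k)\cap U_{k+1}$. Then $FS(\{d_i:\ i\geq k\})\subseteq V_k\subseteq U_k$.

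(c): Fix a free ultrafilter $\cV$ and let $\cU$ be its $r$th Fubini power, viewed on the countable set $[\omega]^r$. Say that a set $a$ of size at most $r$ is $k$-large if almost all of its end extensions to $r$-element sets (in the sense of the $(r-|a|)$th power of $\cV$) lie in $U_k$. Choose $h_0<h_1<\ldots$ so that for $k\leq j$ all subsets of $\{h_k,\ldots,h_j\}$ of size at most $r$ are $k$-large. At each step $\cV$-almost every choice works. Then $[\{h_i:\ i\geq k\}]^r\subseteq U_k$.

For a countable product, intersect diagonally the sequences $(U_k)$ obtained for the individual coordinates.
\end{proof}

\subsection{Ideals which are above no tall summable ideal}

\begin{lemma}\label{safe}
If a $\Fs$ ideal $\J$ contains a tall P-ideal $\cS$, then it contains a tall summable ideal.
\end{lemma}

\begin{proof}
Let $\J=\{A:\ \mu(A)<\infty\}$. There is an $m$ such that each $S\in\cS$ satisfies $\mu(S\setminus n)\leq m$ for some $n$. Otherwise, a $\subseteq^\star$-upper bound of counterexamples for $m=0,1,\ldots$ would have infinite submeasure. Call a finite set $a$ \emph{safe} if for every $S\in\cS$ there is an $n$ with $\mu(a\cup(S\setminus n))\leq m$. The empty set is safe, and safe sets have submeasure at most $m$.

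We claim that for every safe $a$ and every $r$ there is an $n$ such that $a\cup e$ is safe whenever $e\subseteq\omega\setminus n$ and $|e|\leq r$. If not, there are pairwise disjoint sets $e_i$ of the same finite size, and sets $S_i\in\cS$ witnessing that $a\cup e_i$ is not safe. Use tallness once for each coordinate to pass to a subsequence with $\bigcup_ie_i\in\cS$. Take $S\in\cS$ which contains this union and almost contains every $S_i$. Let $\mu(a\cup(S\setminus n))\leq m$ and $e_i\cap n=\emptyset$. For large $n'$ we have $e_i\cup(S_i\setminus n')\subseteq S\setminus n$, contrary to the choice of $S_i$.

Thus there are $0=n_0<n_1<\ldots$ such that $a\cup e$ is safe whenever $a\subseteq n_k$ is safe, $e\subseteq\omega\setminus n_{k+1}$ and $|e|\leq k+1$. Let $w$ be equal to $\frac{1}{k+1}$ on $L_k=[n_k,n_{k+1})$. If $w(A)<\infty$, then after removing finitely many points from $A$ we have $|A\cap L_k|\leq k$ for all $k$. By induction, all sets $A\cap(L_k\cup L_{k-2}\cup L_{k-4}\cup\ldots)$ are safe. Lower semicontinuity gives $\mu(A)\leq2m$, so $A\in\J$. Hence $w(\omega)=\infty$ and $\I_w\subseteq\J$.
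\end{proof}

\begin{proposition}\label{tower}
There is a separable, locally compact space $X$ which is neither compact nor bisequentially compact, and which belongs to $\FinBW(\I)$ for every $\Fs$ ideal $\I$ that is above no tall summable ideal.
\end{proposition}

\begin{proof}
We use the space of Franklin and Rajagopalan \cite{FR}. Let $(T_\alpha)_{\alpha<\mathfrak t}$ be a $\subseteq^\star$-increasing sequence of coinfinite sets which, together with the finite sets, generates a tall ideal $\cT$. This is a P-ideal, as $\mathfrak t$ is regular and uncountable. In the Stone space of the algebra generated by the $T_\alpha$ and the finite sets, let
$$X=\omega\cup\bigcup_{\alpha<\mathfrak t}[T_\alpha],$$
where $[T]$ is the clopen set determined by $T$. This space is separable and locally compact. An ultrafilter on $\omega$ disjoint from $\cT$ has no limit in $X$, so $X$ is neither compact nor bisequentially compact. Each $[T_\alpha]$ has a base of size less than $\mathfrak t$, and $\mathfrak t=\mathfrak p$ by \cite{MS}.

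Let $\I=\{A:\ \mu(A)<\infty\}$ be as in the statement and let $(x_n)$ be a sequence in $X$. We may assume that $\{n:\ x_n=k\}\in\I$ for all $k\in\omega$. Put $N_\alpha=\{n:\ x_n\in[T_\alpha]\}$.

Suppose that all $N_\alpha$ are in $\I$. Let $g(n)=x_n$ if $x_n\in\omega$, and $g(n)=0$ otherwise. The terms lying outside $\omega$ belong to a single $[T_\alpha]$, so the $\Fs$ ideal $\{A:\ g^{-1}[A]\in\I\}$ contains $\cT$. By Lemma \ref{safe} it contains some $\I_w$. Then $\I_w\leq_K\I$, a contradiction.

So some $N_\alpha$ belongs to an ultrafilter $\cU$ disjoint from $\I$. Let $x\in[T_\alpha]$ be the limit of $(x_n)$ along $\cU$. Let $\cC\subseteq\cU$ consist of the sets $\{n:\ x_n\in O\}$, where $O$ runs over a local base at $x$ of size less than $\mathfrak p$. Any finitely many of the sets $\{a\in[C]^{<\omega}:\ \mu(a)\geq m\}$, for $C\in\cC$ and $m\in\omega$, have infinite intersection. Hence these sets have a pseudointersection $\{a_i:\ i\in\omega\}$. Then $A=\bigcup_ia_i$ is not in $\I$, and $(x_n)_{n\in A}$ converges to $x$.
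\end{proof}

\section{Laver forcing with a budget}

In this section $\cU$ is a free ultrafilter on $\omega$ and $w$ is a weight. For any forcing notion, a condition $p$ and a name $\dot Z$ for a subset of $\omega$, we write
$$\dot Z[p]=\{z\in\omega:\ \text{some }q\leq p\text{ forces }z\in\dot Z\}.$$

\subsection{The poset}

Let $\TT$ be the set of all strictly increasing finite sequences of natural numbers. A \emph{rule} is a function $\phi:\TT\to\cU$ such that $t^\frown v\in\TT$ for all $v\in\phi(t)$. For a finite or infinite increasing sequence $u$, the set of moments at which $u$ breaks $\phi$ is
$$E_\phi(u)=\{n<|u|:\ u(n)\notin\phi(u|n)\}.$$
For $t\subseteq u$ in $\TT$ we put $e_\phi(t,u)=w(E_\phi(u)\setminus|t|)$.

\begin{definition}
A condition of $\QQ=\QQ(\cU,w)$ is a pair $p=(t_p,b_p)$, where $t_p\in\TT$ (the stem) and $b_p$ is a rational-valued function on a nonempty finite set of rules (the budget), such that
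$$w(E_\phi(t_p))<b_p(\phi)\quad\text{for all }\phi\in\operatorname{dom}(b_p).$$
We let $q\leq p$ if $t_q\supseteq t_p$, $\operatorname{dom}(b_q)\supseteq\operatorname{dom}(b_p)$ and $b_q\leq b_p$ on $\operatorname{dom}(b_p)$.
\end{definition}

With a condition $p$ we associate the rule $\psi_p(t)=\bigcap\{\phi(t):\ \phi\in\operatorname{dom}(b_p)\}$ and the positive number
$$\sigma(p)=\min\big(\{1\}\cup\{b_p(\phi)-w(E_\phi(t_p)):\ \phi\in\operatorname{dom}(b_p)\}\big).$$
Let $\dot f$ be a name for the union of the stems in the generic filter.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[(a)] Finitely many conditions with the same stem have a common extension. In particular, $\QQ$ is $\sigma$-centered.
\item[(b)] If $t_p\subseteq u\in\TT$ and $e_{\psi_p}(t_p,u)<\sigma(p)$, then $p_u=(u,b_p)$ is an extension of $p$ and $\sigma(p_u)\geq\sigma(p)-e_{\psi_p}(t_p,u)$.
\item[(c)] For every $p$, every rule $\phi$ and every $\varepsilon>0$ there is a $p'\leq p$ with the same stem such that $e_\phi(t_p,t_q)<\varepsilon$ for all $q\leq p'$.
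\item[(d)] It is forced that $\dot f:\omega\to\omega$ is strictly increasing and that $w(E_\phi(\dot f))<\infty$ for each rule $\phi$ from the ground model.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Take the union of the domains and the least available budget for each rule.

(b): This holds since $E_\phi(u)\subseteq E_{\psi_p}(u)$ for $\phi\in\operatorname{dom}(b_p)$.

(c): Give $\phi$ a budget strictly between $w(E_\phi(t_p))$ and $w(E_\phi(t_p))+\varepsilon$, not exceeding $b_p(\phi)$ if the latter is defined.

(d): By (b), any stem can be lengthened by obeying $\psi_p$. The second part follows from (c).
\end{proof}

\subsection{Costs}

Fix a $\QQ$-name $\dot Z$ for a subset of $\omega$. For $z\in\omega$ let $D_z=\{t_q:\ q\Vdash z\in\dot Z\}$.

\begin{definition}
The \emph{cost} of $z$ at $t\in\TT$ is
$$c_z(t)=\sup_\phi\ \inf\big(\{1\}\cup\{e_\phi(t,u):\ t\subseteq u\in D_z\}\big),$$
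where $\phi$ runs over all rules. By $\bar c_z(t)$ we denote the limit of $c_z(t^\frown v)$ as $v$ tends to infinity along $\cU$. A rule $\phi$ \emph{tracks $z$ at $t$} if
$$|c_z(t^\frown v)-\bar c_z(t)|\leq2^{-|t|}\quad\text{for all }v\in\phi(t).$$
\end{definition}

If a finite set $F_t\subseteq\omega$ is given for each $t\in\TT$, then a single rule tracks every $z\in F_t$ at $t$, for all $t$ simultaneously.

\begin{lemma}\label{cost}\
\begin{itemize}
\item[(a)] If $c_z(t_p)<\sigma(p)$, then $z\in\dot Z[p]$.
\item[(b)] $c_z(t)\leq c_z(t^\frown v)+w(|t|)$ whenever $t^\frown v\in\TT$.
\item[(c)] $c_z(t)\leq\bar c_z(t)$.
\item[(d)] If $u\in D_z$, $m\leq|u|$ and $\phi$ tracks $z$ at $u|i$ for all $m\leq i<|u|$, then
$$c_z(u|m)\leq2^{1-m}+e_\phi(u|m,u).$$
\end{itemize}
\end{lemma}

\begin{proof}
Denote by $c_z^\phi(t)$ the infimum in the definition of $c_z(t)$.

(a): Since $c_z^{\psi_p}(t_p)<\sigma(p)\leq1$, there is a $u\in D_z$ extending $t_p$ with $e_{\psi_p}(t_p,u)<\sigma(p)$. By Lemma \ref{basic}, $p_u$ extends $p$ and is compatible with a condition that has stem $u$ and forces $z\in\dot Z$.

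(b): For all $\phi$ and $u\supseteq t^\frown v$ we have $e_\phi(t,u)\leq e_\phi(t^\frown v,u)+w(|t|)$.

(c): If $v\in\phi(t)$, then $e_\phi(t,u)=e_\phi(t^\frown v,u)$ for $u\supseteq t^\frown v$, so $c_z^\phi(t)\leq c_z(t^\frown v)$. As $\phi(t)\in\cU$, we get $c_z^\phi(t)\leq\bar c_z(t)$. Now take the supremum over $\phi$.

(d): Let $m\leq i<|u|$. If $i\in E_\phi(u)$, then $c_z(u|i)\leq c_z(u|(i+1))+w(i)$ by (b). Otherwise $c_z(u|i)\leq c_z(u|(i+1))+2^{-i}$, by (c) and tracking. Add these inequalities and use $c_z(u)=0$.
\end{proof}

\subsection{Sealing}

The next proof alters one term of the generic sequence. The alteration uses little of the budget and barely affects the relevant cost.

\begin{proposition}\label{sealing}
For every $\QQ$-name $\dot Z$ for a subset of $\omega$ there is a countable $\cC\subseteq\cU$ such that each pseudointersection $A$ of $\cC$ from the ground model satisfies
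$$\Vdash\ \text{if }w(\dot Z)=\infty\text{, then }\dot Z\cap\dot f^{-1}[A]\text{ is infinite.}$$
\end{proposition}

\begin{proof}
Let $\phi$ track $z$ at $t$ whenever $z\leq|t|$, and put $\cC=\{\phi(t):\ t\in\TT\}$. Fix a pseudointersection $A$ of $\cC$, a condition $p$ forcing $w(\dot Z)=\infty$, and $N\in\omega$. We look for an extension of $p$ which forces some $z\geq N$ into $\dot Z\cap\dot f^{-1}[A]$.

Put $\delta=\sigma(p)/4$. Increasing $N$, we may assume that $N\geq|t_p|$, and that $w(z)<\delta$ and $3\cdot2^{-z}<\delta$ for all $z\geq N$. Two applications of Lemma \ref{basic}(c) give $p'\leq p$ such that
$$e_\phi(t_p,t_q)<\delta\quad\text{and}\quad e_{\psi_p}(t_p,t_q)<\delta\quad\text{for all }q\leq p'.$$
By Lemma \ref{basic}(d), $p'$ forces that $\dot Z\setminus E_\phi(\dot f)$ is infinite. So there are $z\geq N$ and $q\leq p'$, with stem $u$ of length greater than $z$, such that $q\Vdash z\in\dot Z$ and $u(z)\in\phi(u|z)$. By Lemma \ref{cost}(d),
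$$c_z(u|(z+1))\leq2^{-z}+\delta.$$

Pick $v\in A\cap\phi(u|z)$ and let $s=(u|z)^\frown v$. Both $v$ and $u(z)$ belong to $\phi(u|z)$, and $\phi$ tracks $z$ at $u|z$. Therefore
$$c_z(s)\leq c_z(u|(z+1))+2\cdot2^{-z}<2\delta.$$
On the other hand, $s\supseteq t_p$ and $e_{\psi_p}(t_p,s)<\delta+w(z)<2\delta$. By Lemma \ref{basic}(b), $p_s\leq p$ and $\sigma(p_s)>2\delta$. By Lemma \ref{cost}(a), some extension of $p_s$ forces $z\in\dot Z$. It also forces $\dot f(z)=v\in A$.
\end{proof}

\subsection{Preservation}

The following notion adapts to P-ideals the strong preservation of $\omega$-hitting from \cite{BH}. For an ideal $\cS$ from the ground model, a name $\dot Z$ for a subset of $\omega$ is \emph{$\cS$-positive} if $\Vdash\dot Z\not\subseteq S$ for each $S\in\cS$.

\begin{definition}
A ccc forcing notion is \emph{good} if for every P-ideal $\cS$ and every $\cS$-positive name $\dot Z$ there is a countable family $\cB\subseteq\mathcal{P}(\omega)\setminus\cS$ such that, for every condition $p$, the set $\dot Z[p]$ contains a member of $\cB$.
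\end{definition}

For such a family $\cB$ and any $H\subseteq\omega$ from the ground model, a density argument gives:
\begin{equation}\label{eqHit}
\text{if }H\cap B\text{ is infinite for all }B\in\cB\text{, then }\Vdash H\cap\dot Z\text{ is infinite.}
\end{equation}
Cohen forcing is good, since the sets $\dot Z[p]$ themselves form a suitable family.

\begin{proposition}\label{good}
The forcing $\QQ(\cU,w)$ is good.
\end{proposition}

\begin{proof}
Fix a P-ideal $\cS$ and an $\cS$-positive name $\dot Z$. Let $\cB$ consist of those sets $\{z:\ c_z(u)<\varepsilon\}$, for $u\in\TT$ and rational $\varepsilon$, which are not in $\cS$. Suppose that for some $p$ the set $\dot Z[p]$ contains no member of $\cB$.

Fix a rational $\delta>0$ with $3\delta\leq\sigma(p)$. Lengthening the stem in accordance with $\psi_p$ does not decrease $\sigma(p)$ and does not enlarge $\dot Z[p]$. So we may assume that, for $t=t_p$,
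$$w(m)<\delta\quad\text{and}\quad2^{-m}<\delta/2\quad\text{for all }m\geq|t|.$$
Put
$$T=\{u\in\TT:\ t\subseteq u\text{ and }e_{\psi_p}(t,u)<\delta\},\qquad B_u=\{z:\ c_z(u)<2\delta\}.$$
If $u\in T$, then $\sigma(p_u)>2\delta$, so $B_u\subseteq\dot Z[p]$ by Lemma \ref{cost}(a). Thus $B_u\in\cS$. Since $\cS$ is a P-ideal, there is an $S\in\cS$ such that $B_t\subseteq S$ and $B_u\setminus S$ is finite for all $u\in T$. Let $\phi$ be a rule which tracks $z$ at $u$ whenever $u\in T$ and $z\in B_u\setminus S$.

By Lemma \ref{basic}(c), there is a $p'\leq p$ such that $t_q\in T$ and $e_\phi(t,t_q)<\delta/2$ for all $q\leq p'$. As $\dot Z$ is $\cS$-positive, some $q\leq p'$ forces a number $z\notin S$ into $\dot Z$. Put $u=t_q$. Then $c_z(u)=0$, while $c_z(t)\geq2\delta$ because $z\notin B_t$. Let $m$ be the largest number such that $|t|\leq m<|u|$ and $c_z(u|m)\geq2\delta$.

If $m<i<|u|$, then $u|i\in T$ and $z\in B_{u|i}\setminus S$, so $\phi$ tracks $z$ at $u|i$. Items (b) and (d) of Lemma \ref{cost} now give
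$$c_z(u|m)\leq w(m)+c_z(u|(m+1))\leq w(m)+2^{-m}+e_\phi(t,u)<2\delta.$$
This contradicts the choice of $m$.
\end{proof}

\begin{lemma}\label{iteration}
Finite support iterations of good forcing notions are good.
\end{lemma}

\begin{proof}
Such an iteration $\PP_\gamma$ is ccc. We proceed by induction on $\gamma$. Fix a P-ideal $\cS$ and an $\cS$-positive $\PP_\gamma$-name $\dot Z$.

Let $\PP_\gamma=\PP_\beta*\dot\QQ$. By ccc, $\cS$ generates a P-ideal in the extension by $\PP_\beta$. Goodness of $\dot\QQ$ gives $\cS$-positive $\PP_\beta$-names $\dot B_n$, for $n\in\omega$, such that each set $\dot Z[q]$, for $q\in\dot\QQ$, is forced to contain some $\dot B_n$. Given $(p,\dot q)$, find $p'\leq p$ and $n$ with $p'\Vdash\dot B_n\subseteq\dot Z[\dot q]$. Then $\dot B_n[p']\subseteq\dot Z[(p,\dot q)]$. So the union of the countable families associated with the names $\dot B_n$ works for $\dot Z$.

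Let $\gamma$ be a limit ordinal of countable cofinality. For $\beta<\gamma$ consider the $\PP_\beta$-name
$$\dot Z_\beta=\{(\check z,r|\beta):\ r\in\PP_\gamma\text{ and }r\Vdash z\in\dot Z\}.$$
It is forced that $\dot Z\subseteq\dot Z_\beta$, so $\dot Z_\beta$ is $\cS$-positive. If $p\in\PP_\beta$ is compatible with $r|\beta$, then it is compatible with $r$. Hence $\dot Z_\beta[p]\subseteq\dot Z[p]$ for $p\in\PP_\beta$. It remains to take the union of the families associated with $\dot Z_\beta$, over a countable cofinal set of ordinals $\beta$.

If $\gamma$ has uncountable cofinality, then by ccc we may assume that $\dot Z$ is a $\PP_\beta$-name for some $\beta<\gamma$. Then $\dot Z[p]=\dot Z[p|\beta]$ for all $p\in\PP_\gamma$, and the inductive hypothesis applies.
\end{proof}

\section{The model}

Everything that we need from the forcing extension is contained in one combinatorial statement.

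\begin{definition}
Let $\fR$ be a collection of countable families of infinite subsets of $\omega$. We say that $\fR$ \emph{approaches} a free ultrafilter $\cU$ if for each countable $\cC\subseteq\cU$ some $R\in\fR$ consists of pseudointersections of $\cC$.

The \emph{sealing principle} $\SP$ is the following statement. If $\fR$ approaches some free ultrafilter and $w$ is a weight, then there is a strictly increasing $f:\omega\to\omega$ such that
$$\left(\forall Z\notin\I_w\right)\ \left(\exists R\in\fR\right)\ \left(\forall A\in R\right)\ f[Z]\cap A\text{ is infinite.}$$
\end{definition}

\begin{theorem}\label{model}
If ZFC is consistent, then so is ZFC together with $\SP$, $\cc=\omega_2$ and Martin's axiom for countable posets.
\end{theorem}

\begin{proof}
Assume GCH and $\diamondsuit(E)$, where $E=\{\alpha<\omega_2:\ \operatorname{cf}(\alpha)=\omega_1\}$. Both hold in $L$. Fix a bijection $h:\omega_2\to H(\omega_2)$ and a sequence $(K_\alpha)_{\alpha\in E}$ such that for every $K\subseteq H(\omega_2)$ the set $\{\alpha\in E:\ K\cap h[\alpha]=K_\alpha\}$ is stationary. We treat hereditarily countable objects as reals. In particular, conditions of $\QQ(\cU,w)$ are reals and $\cU\times\{w\}$ is a set of reals.

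Define a finite support iteration $(\PP_\alpha,\dot\QQ_\alpha)_{\alpha<\omega_2}$ with limit $\PP$, using nice names for the coordinates of conditions. In the extension by $\PP_\alpha$, let $\QQ_\alpha=\QQ(\cU,w)$ if $\alpha\in E$ and $K_\alpha$ is a $\PP_\alpha$-name whose value is $\cU\times\{w\}$, for a free ultrafilter $\cU$ and a weight $w$. Otherwise let $\QQ_\alpha$ be Cohen forcing. All iterands are good, by Proposition \ref{good}. As usual, $\PP\subseteq H(\omega_2)$ is ccc, $|\PP_\alpha|\leq\omega_1$ for $\alpha<\omega_2$, and $\PP$ forces $\cc=\omega_2$. Cohen reals are added cofinally often, so $\PP$ forces Martin's axiom for countable posets.

Let $G\subseteq\PP$ be generic and write $V_\alpha=V[G\cap\PP_\alpha]$. In $V[G]$ fix a weight $w$ and a collection $\fR$ approaching a free ultrafilter $\cU$.

First we find a stage at which these objects are guessed. Let $\dot Y$ be a name for $\cU\times\{w\}$ and put
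$$K=\{(\dot x,p):\ \dot x\text{ is a nice name for a real and }p\Vdash\dot x\in\dot Y\}.$$
In $V$ take a large regular $\theta$ and a continuous increasing chain $(M_\xi)_{\xi<\omega_2}$ of elementary submodels of $H(\theta)$ of size $\omega_1$, with $M_\xi^\omega\cup\xi\subseteq M_{\xi+1}$. We require that $\omega_1\subseteq M_0$ and that $M_0$ contains $h$, the iteration, $\dot Y$ and a name for $\fR$. Choose $\alpha\in E$ with $M_\alpha\cap\omega_2=\alpha$ and $K\cap h[\alpha]=K_\alpha$.

The model $M=M_\alpha$ is closed under countable sequences, $M\cap H(\omega_2)=h[\alpha]$ and $M\cap\PP=\PP_\alpha$. By ccc, the nice names for reals which belong to $M$ are exactly the nice $\PP_\alpha$-names for reals. Thus $M[G]$ and $V_\alpha$ have the same reals, and $K_\alpha=K\cap M$ is a $\PP_\alpha$-name with value $(\cU\cap V_\alpha)\times\{w\}$. Consequently, $\cU_\alpha=\cU\cap V_\alpha$ is a free ultrafilter in $V_\alpha$ and $\QQ_\alpha=\QQ(\cU_\alpha,w)$. Moreover, $M[G]$ is elementary in $H(\theta)^{V[G]}$, which gives the following.
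\begin{itemize}
\item[$(*)$] For every countable $\cC\subseteq\cU_\alpha$ from $V_\alpha$ there is an $R\in\fR$ whose members belong to $V_\alpha$ and are pseudointersections of $\cC$.
\end{itemize}

We show that the generic sequence $f$ added by $\QQ_\alpha$ is as required. Let $Z\in V[G]$ and $w(Z)=\infty$. Work in $V_{\alpha+1}$, and let $\cS$ be the P-ideal $\I_w$ computed there. No member of $\cS$ contains $Z$, so $Z$ has an $\cS$-positive name with respect to the tail of the iteration. This tail is good, by Lemma \ref{iteration}. By \eqref{eqHit}, there is a sequence $(B_n)\in V_{\alpha+1}$ of sets of infinite weight such that every $H\in V_{\alpha+1}$ which has infinite intersection with each $B_n$ has infinite intersection with $Z$.

In $V_\alpha$ choose a $\QQ_\alpha$-name for the sequence $(B_n)$. Apply Proposition \ref{sealing} to each of its terms and let $\cC\subseteq\cU_\alpha$ be the union of the resulting countable families. Take $R$ given by $(*)$. For $A\in R$, the set $H=f^{-1}[A]$ belongs to $V_{\alpha+1}$ and has infinite intersection with each $B_n$. Hence $H\cap Z$ is infinite, and so is $f[Z]\cap A$.
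\end{proof}

\section{Main results}

\begin{theorem}\label{main}
($\SP$) Let $\I$ be any ideal above a tall summable ideal.
\begin{itemize}
\item[(a)] Every space in $\FinBW(\I)$ is bisequentially compact.
\item[(b)] If $\I$ extends to a P$^+$-ideal (in particular, to a $\Fs$ ideal), then $\FinBW(\I)$ is the class of all bisequentially compact spaces.
\end{itemize}
\end{theorem}

\begin{proof}
(a): By Lemma \ref{monotone}, we may assume that $\I=\I_w$. Let $X\in\FinBW(\I_w)$. In particular, $X$ is sequentially compact. Suppose that a sequence $(x_n)$ and a free ultrafilter $\cU$ violate Definition \ref{defBSC}. Let $\fR$ consist of all pairs $\{A,B\}$ of infinite sets such that $(x_n)_{n\in A}$ and $(x_n)_{n\in B}$ converge to different points.

We check that $\fR$ approaches $\cU$. Given a countable $\cC\subseteq\cU$, take $U_0\supseteq U_1\supseteq\ldots$ in $\cU$ such that $U_k\cap k=\emptyset$ and each member of $\cC$ contains some $U_k$. By sequential compactness, the sets $U_k$ have a pseudointersection $A$ such that $(x_n)_{n\in A}$ converges, say to $a$. By the choice of $(x_n)$ and $\cU$, there are an open set $O\ni a$ and numbers $n_k\in U_k$ with $x_{n_k}\notin O$. Take an infinite $B\subseteq\{n_k:\ k\in\omega\}$ such that $(x_n)_{n\in B}$ converges. The limit lies outside $O$, so $\{A,B\}\in\fR$. Both $A$ and $B$ are pseudointersections of $\cC$.

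Let $f$ be given by $\SP$. For every $Z\notin\I_w$, the sequence $(x_{f(n)})_{n\in Z}$ has two subsequences with different limits. As $X$ is Hausdorff, this sequence does not converge. Hence $X\notin\FinBW(\I_w)$, a contradiction.

(b): Combine (a) with Proposition \ref{sufficient}(a).
\end{proof}

\begin{theorem}\label{char}
($\SP$) The following are equivalent for any $\Fs$ ideal $\I$:
\begin{itemize}
\item[(a)] $\I$ is above a tall summable ideal;
\item[(b)] $\FinBW(\I)$ is the class of all bisequentially compact spaces;
\item[(c)] $\FinBW(\I)\subseteq\FinBW(\J)$ for every $\Fs$ ideal $\J$;
\item[(d)] every separable regular space in $\FinBW(\I)$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\implies$(b): Use Theorem \ref{main}(b).

(b)$\implies$(c): Use Proposition \ref{sufficient}(a).

(c)$\implies$(d): Take $\J=\I_{1/n}$, and apply Theorem \ref{main}(a) and Proposition \ref{regular}.

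(d)$\implies$(a): This holds in ZFC, by Proposition \ref{tower}.
\end{proof}

\begin{corollary}\label{independent}
The statement that \eqref{eqK} holds for all summable ideals is independent of ZFC, provided that ZFC is consistent. The same is true for $\Fs$ ideals and for $\mathbf{\Pi}^0_4$ ideals. None of these statements follows from Martin's axiom for countable posets.
\end{corollary}

\begin{proof}
All three hold under MA($\sigma$-centered), by \cite[Theorem 10.4]{Kwela}. By \cite[Theorem 1]{GM}, there are $\cc$ pairwise $\leq_K$-incomparable summable ideals. They are tall, since an ideal which is not tall is below every ideal. In the model of Theorem \ref{model} all of them have the same class $\FinBW(\I)$, by Theorem \ref{char}.
\end{proof}

\section{Some open problems}

By Example \ref{exW}, our results say nothing about the necessity of additional axioms for the van der Waerden ideal.

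\begin{problem}
Does ZFC prove that $\FinBW(\cW)\subseteq\FinBW(\J)$ implies $\J\leq_K\cW$, for all $\Fs$ ideals $\J$?
\end{problem}

In Corollary \ref{Hindman} we compare $\FinBW(\I)$ with Hindman spaces in one direction. The other direction is related to a question of A.~L.~Jones \cite{Jones}.

\begin{problem}
Is it consistent that every Hindman space is in $\FinBW(\J)$ for all $\Fs$ ideals $\J$?
\end{problem}

Lemma \ref{safe} suggests that the natural scope of Theorem \ref{main} might be the class of all tall P-ideals. Our proof needs numerical weights, and so it does not cover, for instance, duals of selective ultrafilters.

\begin{problem}
Is it consistent that, for every tall P-ideal $\I$, all spaces in $\FinBW(\I)$ are bisequentially compact?
\end{problem}

\section{Applications}

\subsection{Analytic P-ideals}

A simple density ideal is an ideal of the form $\{A:\ \lim_n|A\cap(n+1)|/g(n)=0\}$, where $g(n)\to\infty$ and $n/g(n)\not\to0$. It is a tall analytic P-ideal. For $g(n)=n+1$ we get the density zero ideal $\I_d$. Under MA($\sigma$-centered), simple density ideals give $\cc$ pairwise incomparable classes $\FinBW(\I)$ \cite[Proposition 11.1(e)]{Kwela}.

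\begin{corollary}
($\SP$)
\begin{itemize}
\item[(a)] Analytic P-ideals $\I$ with $[0,1]\in\FinBW(\I)$ give exactly two classes. These are the bisequentially compact spaces if $\I$ is tall, and the sequentially compact spaces otherwise.
\item[(b)] Simple density ideals give exactly two classes, namely $\FinBW(\I_d)$ and the bisequentially compact spaces.
\end{itemize}
\end{corollary}

\begin{proof}
(a): An analytic P-ideal with $[0,1]\in\FinBW(\I)$ extends to a $\Fs$ ideal \cite[Theorem 4.2]{FMRS}. So the tall case follows from Example \ref{exAbove} and Theorem \ref{main}(b). The other case is \cite[Theorem 6.5(c)]{Kwela}. The space from Proposition \ref{tower} is sequentially compact, so the two classes differ.

(b): By items (b) and (d) of \cite[Proposition 11.1]{Kwela}, a simple density ideal $\I$ satisfies either $\FinBW(\I)=\FinBW(\I_d)$ or $[0,1]\in\FinBW(\I)\setminus\FinBW(\I_d)$, according to whether it is an Erd\H{o}s--Ulam ideal. Both cases occur (see \cite[Subsection 11.1]{Kwela}). In the second one apply (a).
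\end{proof}

\subsection{Hindman spaces}

Under MA($\sigma$-centered), for every $\Fs$ ideal $\I$ there is a space in $\FinBW(\I)$ which is not Hindman \cite{Flaskova}. Under CH, the existence of such a space characterizes unboring ideals, a class which includes all $\mathbf{\Pi}^0_4$ ideals \cite[Corollary 11.5]{Kwela}. Neither result is provable in ZFC.

\begin{corollary}\label{Hindman}
($\SP$) If $\I$ is a tall analytic P-ideal, then every space in $\FinBW(\I)$ is Hindman, van der Waerden and $r$-Ramsey for all $r\geq1$. Moreover, countable products of $\I_{1/n}$-spaces are $\I_{1/n}$-spaces.
\end{corollary}

\begin{proof}
Combine Example \ref{exAbove}, Theorem \ref{main} and Proposition \ref{sufficient}.
\end{proof}

\subsection{Statistical convergence}

A sequence $(y_n)$ is $\I$-convergent to $x$ if $\{n:\ y_n\notin O\}\in\I$ for every neighborhood $O$ of $x$. For $\I=\I_d$ this is statistical convergence. It follows from $\I_{1/n}$-convergence, since $\I_{1/n}\subseteq\I_d$. Our last result shows that $\SP$ also has consequences for spaces which are not bisequentially compact.

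\begin{theorem}
($\SP$) Let $X$ be a regular, sequentially compact space of countable tightness, for instance a compact sequential space. If $Y\subseteq X$, $x\in\overline{Y}$ and $w$ is a weight, then some sequence in $Y$ is $\I_w$-convergent to $x$. In particular, $x$ is the statistical limit of a sequence in $Y$.
\end{theorem}

\begin{proof}
By countable tightness, $x$ is the limit of some sequence $(x_n)$ from $Y$ along a free ultrafilter $\cU$. For an infinite $A$, write $x_A$ for the limit of $(x_n)_{n\in A}$, if it exists. Let $\fR$ consist of all countable families $R$ such that $x_A$ exists for each $A\in R$ and $x\in\overline{\{x_A:\ A\in R\}}$.

Fix a countable $\cC\subseteq\cU$ and let $L$ be the set of all $x_A$, where $A$ is a pseudointersection of $\cC$. If $F$ is a closed neighborhood of $x$, then $\{n:\ x_n\in F\}\in\cU$, so $F\cap L\neq\emptyset$ by sequential compactness. By regularity, $x\in\overline{L}$. Countable tightness now shows that $\fR$ approaches $\cU$.

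Let $f$ be given by $\SP$, let $O\ni x$ be open, and put $Z=\{n:\ x_{f(n)}\notin O\}$. Suppose that $Z\notin\I_w$. Then there is an $R\in\fR$ such that $f[Z]\cap A$ is infinite for all $A\in R$. It follows that $x_A\notin O$ for all $A\in R$, contrary to the definition of $\fR$. Thus $(x_{f(n)})$ is $\I_w$-convergent to $x$.
\end{proof}

\end{document}
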